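# Modified scattering and the inner scaling limit for a perturbed cubic NLS: a short proof without wave packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Soffer and Vu proved that, for the one-dimensional cubic NLS with a localized quintic perturbation, the Duhamel tail of the perturbation has a universal scaling limit at one frequency. We give a short, self-contained proof of this theorem and of the modified scattering theorem on which it rests. In self-similar variables we remove the whole nonlinearity by a gauge factor and test the resulting exact equation against its own time increment. This one linear estimate replaces wave packets, stationary phase and the approximate ODE. The scaling limit is obtained on the whole line, with a smaller error and under weaker hypotheses. We also prove unconditionally the next-order limit for mean-zero coefficients, which was known only conditionally.

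## 1. Introduction

### 1.1. The setting

Let $\beta,\gamma\in\mathbb R$ and let $W$ be real-valued. Nguyen, Soffer and Vu [NSV] study
$$iv_t+v_{xx}-\beta|v|^2v+W(x)|v|^4v+i\gamma v_x=0,\qquad t\ge1 .$$
For $u(t,y)=v(t,y+\gamma t)$ this is equivalent to
$$iu_t+u_{yy}=\beta|u|^2u-W(y+\gamma t)|u|^4u,\qquad u(1)=u_1. \tag{1}$$

We write $\langle x\rangle=(1+x^2)^{1/2}$, $\widehat g(\zeta)=\int e^{-i\zeta y}g(y)\,dy$ and $L=y+2it\partial_y$. The space $\Sigma$ has norm $\|g\|_\Sigma=\|g\|_{H^1}+\|yg\|_2$. The self-similar amplitude $U$ is defined by
$$u(t,y)=t^{-1/2}e^{iy^2/4t}\,U(t,\xi),\qquad \xi=y/t. \tag{2}$$
The cubic-renormalized profile of [NSV] is
$$\mathcal P(t,\zeta)=e^{it\zeta^2}\widehat u(t,\zeta)+i\beta\int_1^te^{is\zeta^2}\,\widehat{|u|^2u}(s,\zeta)\,ds .$$
Unless stated otherwise, constants depend only on $\beta$ and $W$.

### 1.2. The theorems

**Theorem 1 (decay and modified scattering).** *Let $W\in H^1(\mathbb R)$ be real. There is $\varepsilon_0=\varepsilon_0(\beta,W)\in(0,1]$ such that the following holds whenever $\|u_1\|_\Sigma\le\varepsilon\le\varepsilon_0$. The number $\delta=2|\beta|(60\varepsilon)^2$ is less than $1/16$. Problem (1) has a unique solution $u\in C([1,\infty);\Sigma)\cap C^1([1,\infty);H^{-1})$, and*
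$$\|u(t)\|_\infty\le60\,\varepsilon t^{-1/2},\qquad \|u(t)\|_{H^1}+\|Lu(t)\|_2\lesssim\varepsilon t^\delta. \tag{3}$$
*There is a unique $A\in L^2\cap L^\infty$ such that, for all $t\ge1$,*
$$\big\|U(t)-Ae^{-i\beta|A|^2\log t}\big\|_\infty\lesssim\varepsilon t^{-1/4+\delta},\qquad
\big\|U(t)-Ae^{-i\beta|A|^2\log t}\big\|_2\lesssim\varepsilon t^{-1/2+\delta}. \tag{4}$$
*Moreover $\|A\|_2+\|A\|_\infty\lesssim\varepsilon$, and $A\in H^\sigma$ for every $\sigma<1-2\delta$.*

By (2), the corresponding errors for $u$ are $O(\varepsilon t^{-3/4+\delta})$ in $L^\infty_y$ and $O(\varepsilon t^{-1/2+\delta})$ in $L^2_y$. The statements for $v$ follow by translation.

Since $A$ is continuous, we may set
$$\zeta_0=-\frac\gamma2,\qquad A_0=A(-\gamma),\qquad \alpha=\beta|A_0|^2,\qquad c_0=|A_0|^4A_0,$$
$$F_\alpha(\eta)=\int_1^\infty\tau^{-5/2-i\alpha}e^{i\eta^2\tau}\,d\tau .$$

**Theorem 2 (inner scaling limit).** *Assume in addition that $\langle x\rangle^{1/2}W\in L^1$, and put $M_0=\int W$. Then $\mathcal P(t)$ converges in $L^2\cap C_0$ to a limit $\mathcal P_+$. For all $T\ge1$, the function*
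$$\mathcal E_T(\eta)=T^{3/2+i\alpha}\,[\mathcal P_+-\mathcal P(T)]\Big(\zeta_0+\frac\eta{\sqrt T}\Big)-iM_0c_0F_\alpha(\eta)$$
*satisfies*
$$\sup_{\eta\in\mathbb R}|\mathcal E_T(\eta)|+\|\mathcal E_T\|_{L^2(\mathbb R)}\lesssim\varepsilon^5\,T^{-1/4+\delta}. \tag{5}$$
*As $|\eta|\to\infty$, $F_\alpha(\eta)=ie^{i\eta^2}\eta^{-2}+O(\eta^{-4})$. With $b=\frac32+i\alpha$,*
$$F_\alpha(\eta)=C_\alpha|\eta|^{3+2i\alpha}+\sum_{n\ge0}\frac{(i\eta^2)^n}{n!\,(b-n)},\qquad C_\alpha=e^{-i\pi b/2}\,\Gamma(-b)\ne0. \tag{6}$$
*In particular $F_\alpha$ is smooth away from $0$, belongs to $C^{2,1}_{\rm loc}$, and is not $C^3$ at $0$.*

### 1.3. Previous results

The main theorem of [NSV], which they call the principal new phenomenon, is their Theorem 4.5. It assumes $|W^{(j)}(x)|\le C_j\langle x\rangle^{-p-j}$ for all $j$ and some $p>2$. It states that for $R>0$, $0\le\kappa<\frac12$ and $T\ge2$,
$$\sup_{|\eta|\le RT^\kappa}|\mathcal E_T(\eta)|\le C\big(T^{-1/4+2\delta}+T^{-1/2+\kappa}\big). \tag{7}$$
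Here $\delta$ is an unspecified fixed multiple of $|\beta|\varepsilon^2$, and $C$ depends on $R$, $\kappa$ and the solution. The regularity of $F_\alpha$ is their Proposition 4.9. I know of no other proof of (7).

Most of the work lies in their Theorem 3.5. This is Theorem 1 under the stronger hypothesis on $W$, with $2\delta$ in place of $\delta$ in (4). For $W=0$ such results are classical. Apart from inverse scattering [DZ], there are three standard proofs, surveyed in [M]. Each derives an approximate ODE and bounds its remainder pointwise.

* **Fourier profile.** Hayashi–Naumkin [HN] and Kato–Pusateri [KP] use $e^{it\zeta^2}\widehat u$. They need an expansion of the cubic term, by factorization of the propagator or by stationary phase, and a dispersive estimate to return to $u$. Chen and Murphy [CM] treat a localized cubic coefficient this way.
* **Rays.** Lindblad and Soffer [LS] use $U$ itself and bound $t^{-2}U_{\xi\xi}$ pointwise. This needs higher derivatives of $U$, which data in $\Sigma$ do not provide. Also, each derivative of the coefficient $W(t(\xi+\gamma))$ costs a factor $t$, which is why [NSV] do not take this route.
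* **Wave packets.** Ifrim and Tataru [IT] use a wave-packet average of $u$. They compute the residual of the packet, compare the average with $u$, and estimate the linear and cubic remainders. This is the method of [NSV, Lemmas 3.2–3.4], where there is also a quintic remainder.

### 1.4. What is new

**The proof.** The amplitude solves $iU_t+t^{-2}U_{\xi\xi}=VU$ with a real potential $V$. With $\Phi=\int_1^tV$, the function $f=e^{i\Phi}U$ satisfies exactly
$$|f|=|U|,\qquad f_t=it^{-2}e^{i\Phi}U_{\xi\xi}.$$
Pair this equation with $f(2t)-f(t)$ and integrate by parts once. The increment is then $O(t^{-1/2+\delta})$ in $L^2$. It is $O(t^\delta)$ in $H^1$, hence $O(t^{-1/4+\delta})$ in $L^\infty$. Summing over dyadic times gives the sharp decay, the profile, both rates and the regularity of $A$.

No approximation of the solution is introduced, so no comparison lemma is needed. The nonlinearity is not expanded, so there is no cubic remainder. The bootstrap involves one quantity and one derivative of $U$. Estimate (5) then follows from one pointwise bound, which uses (4) only on the ray $\xi=-\gamma$. Unlike the proof in [NSV], it does not use Hölder regularity of $A$.

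**The statements.** Estimate (5) contains (7). It removes the window and the term $T^{-1/2+\kappa}$, has a constant uniform in the data, and also holds in $L^2$. It gives the tail bounds $O(\varepsilon^5T^{-3/2})$ in $L^\infty$ and $O(\varepsilon^5T^{-7/4})$ in $L^2$ of [NSV, Proposition 4.2]. It also sharpens their Corollary 4.6 to
$$T^{3/2}\|\mathcal P_+-\mathcal P(T)\|_\infty\to|M_0c_0|\,\|F_\alpha\|_\infty,\qquad T^{7/4}\|\mathcal P_+-\mathcal P(T)\|_2\to|M_0c_0|\,\|F_\alpha\|_2 .$$

Section 5 is not needed for Theorems 1 and 2. It rederives the singularity of $\mathcal P_+$ [NSV, Theorem 4.11] and removes the unverified hypotheses from [NSV, Proposition 4.15]. The final-state constructions of [NSV] (Theorems 2.6 and 5.5) play no role in their main theorem and are not treated here.

**Credit for the ingredients.** Integrating factors of this kind appear in [HN, LS], and the $H^1$ growth bound is the usual vector-field estimate. Reading the dispersive term weakly in these variables goes back to Tsutsumi and Yajima [TY]. Georgiev and Ozawa [GO] use the same frame and a phase correction to prove completeness for defocusing equations, given control of the sup norm. Testing against a time increment is a familiar device in parabolic theory [AL]. Interpolation between $L^2$ convergence and $H^1$ growth is used in [IT, NSV] for the regularity of $A$, after the decay has been proved. The observation here is that these ingredients already yield the decay itself. The tail formula (15) is from [NSV], and we rederive it.

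## 2. A linear lemma

Let $I=[1,T]$, let $V\in C(I;H^1)$ be real-valued, and write $(g,h)=\int g\bar h$. We use the standard $L^2$ inequality: if $w,G\in C(I;L^2)$ and $iw_t+t^{-2}w_{\xi\xi}=Vw+G$, then
$$\|w(t)\|_2\le\|w(1)\|_2+\int_1^t\|G(s)\|_2\,ds. \tag{8}$$
Indeed, $e^{it^{-1}\partial_\xi^2}w$ is $C^1$ in $L^2$, with derivative $-ie^{it^{-1}\partial_\xi^2}(Vw+G)$. Since $V$ is real, $\frac d{dt}\|w\|_2^2=2\operatorname{Im}(G,w)$.

**Lemma 3.** *Let $U\in C(I;H^1)$ solve $iU_t+t^{-2}U_{\xi\xi}=VU$, with $\|U_\xi(1)\|_2\le\varepsilon$ and $|U|\le m$ on $I\times\mathbb R$. Put*
$$\Phi(t)=\int_1^tV(s)\,ds,\qquad f=e^{i\Phi}U,\qquad E(t)=\varepsilon+m\int_1^t\|V_\xi(s)\|_2\,ds .$$
*Then $\|U_\xi(t)\|_2\le E(t)$. For $1\le t\le t'\le T$, the increment $h=f(t')-f(t)$ satisfies*
$$\|h_\xi\|_2\le4E(t'),\qquad \|h\|_2^2\le6E(t')^2\Big(\frac1t-\frac1{t'}\Big).$$

*Proof.* The first bound is (8) with $w=U_\xi$ and $G=V_\xi U$. By definition $m\|\Phi_\xi\|_2\le E$, so $\|f_\xi\|_2\le2E$. As $E$ is nondecreasing, $\|h_\xi\|_2\le4E(t')$. Since $|h|\le2m$, we also get
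$$\big\|(e^{-i\Phi(s)}h)_\xi\big\|_2\le\|h_\xi\|_2+2m\|\Phi_\xi(s)\|_2\le6E(t')\qquad(s\le t').$$

The equation gives $U\in C^1(I;H^{-1})$. Also $e^{i\Phi}-1\in C^1(I;H^1)$, and multiplication is bounded from $H^1\times H^{-1}$ to $H^{-1}$. So the product rule gives $f_t=it^{-2}e^{i\Phi}U_{\xi\xi}$ in $H^{-1}$. Pairing with the fixed function $h\in H^1$,
$$\|h\|_2^2=\int_t^{t'}(\partial_sf(s),h)\,ds=-i\int_t^{t'}\big(U_\xi(s),(e^{-i\Phi(s)}h)_\xi\big)\frac{ds}{s^2}\le6E(t')^2\Big(\frac1t-\frac1{t'}\Big).\qquad\square$$

## 3. Proof of Theorem 1

**Step 1: the local solution.** The group $e^{it\partial_y^2}$ is strongly continuous on $\Sigma$, and $\|gh\|_\Sigma\lesssim\|g\|_{H^1}\|h\|_\Sigma$. Hence the right side of (1) is continuous in $t$ and Lipschitz on bounded subsets of $\Sigma$, uniformly in $t$. Picard iteration [P, Theorem 6.1.4] gives a unique maximal solution $u\in C([1,T_*);\Sigma)$, with $\|u(t)\|_\Sigma\to\infty$ as $t\uparrow T_*$ if $T_*<\infty$. By the equation, $u$ is $C^1$ in $H^{-1}$.

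The smooth change of variables (2) gives $U\in C([1,T_*);\Sigma)$ and
$$iU_t+t^{-2}U_{\xi\xi}=VU,\qquad V=\beta t^{-1}|U|^2-V_5,\qquad V_5=t^{-2}W\big(t(\xi+\gamma)\big)|U|^4 .$$
The potential $V$ is real and continuous in $H^1$. We will use the inequality $\|g\|_\infty^2\le\|g\|_2\|g'\|_2$. Since $U(1)=e^{-i\xi^2/4}u_1$, each of $\|U(1)\|_2$, $\|\xi U(1)\|_2$, $\|U_\xi(1)\|_2$ and $\|U(1)\|_\infty$ is at most $\varepsilon$.

**Step 2: the bootstrap.** Put $m=60\varepsilon$, so that $\delta=2|\beta|m^2$. Take $\varepsilon_0$ so small that $\delta<1/16$. Suppose $|U|\le m$ on $[1,T]\times\mathbb R$, where $T<T_*$, and use the notation of Lemma 3.

We have $\|W(t(\cdot+\gamma))\|_{H^1}\le t^{1/2}\|W\|_{H^1}$ and $E\ge\varepsilon$. Hence
$$\|V_5\|_{H^1}\lesssim t^{-2}\big(t^{1/2}m^4+m^3E\big)\lesssim\varepsilon^3t^{-3/2}E. \tag{9}$$
Together with $\|(|U|^2)_\xi\|_2\le2mE$, this gives
$$E'=m\|V_\xi\|_2\le\big(\delta t^{-1}+C\varepsilon^4t^{-3/2}\big)E .$$
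For $\varepsilon_0$ small, integration yields
$$\|U_\xi(t)\|_2\le E(t)\le2\varepsilon t^\delta. \tag{10}$$

If $t\le t'\le\min(2t,T)$, then $E(t')\le2.1\,\varepsilon t^\delta$ and $1/t-1/t'\le1/(2t)$. By Lemma 3, $h=f(t')-f(t)$ satisfies
$$\|h\|_2\le4\varepsilon t^{-1/2+\delta},\qquad\|h_\xi\|_2\le9\varepsilon t^\delta,\qquad\text{and so}\qquad\|h\|_\infty\le6\varepsilon t^{-1/4+\delta}. \tag{11}$$
Summing over dyadic intervals, we get for $t\le T$
$$\|U(t)\|_\infty=\|f(t)\|_\infty\le\varepsilon+6\varepsilon\sum_{k\ge0}2^{-3k/16}\le55\,\varepsilon .$$
This improves the assumed bound. By continuity, $|U|\le m$ and (9)–(11) hold on all of $[1,T_*)$.

Now apply (8) to $w=U$ with $G=0$, and to $w=\xi U$ with $G=2t^{-2}U_\xi$. By (10), $\|U\|_2+\|\xi U\|_2\lesssim\varepsilon$. Moreover
$$\|u\|_2=\|U\|_2,\qquad\|yu\|_2=t\|\xi U\|_2,\qquad\|Lu\|_2=2\|U_\xi\|_2,\qquad2itu_y=Lu-yu .$$
So $\|u(t)\|_\Sigma\lesssim\varepsilon t$, which forces $T_*=\infty$, and (3) holds.

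**Step 3: the profile.** Let $(X,a)$ be any of the pairs
$$\big(L^2,\ \tfrac12-\delta\big),\qquad\big(L^\infty,\ \tfrac14-\delta\big),\qquad\big(H^\sigma,\ \tfrac{1-\sigma}2-\delta\big)\ \text{ with }\ \tfrac12<\sigma<1-2\delta .$$
In each case $0<a\le\frac12-\delta$. In the third case $X$ is an algebra, and constants may also depend on $\sigma$ and $a$.

By (11) and $\|h\|_{H^\sigma}\le\|h\|_2^{1-\sigma}\|h\|_{H^1}^\sigma$, we have $\|h\|_X\lesssim\varepsilon t^{-a}$. Dyadic summation gives a limit $f_\infty$, the same for all $X$, with
$$\|f(t)-f_\infty\|_X\lesssim\varepsilon t^{-a},\qquad\|f_\infty\|_X\lesssim\varepsilon. \tag{12}$$

The real function $\theta=\Phi-\beta|f_\infty|^2\log t$ vanishes at $t=1$, and
$$\theta_t=\beta t^{-1}\big(|f|^2-|f_\infty|^2\big)-V_5 .$$
By (9), (10) and (12), $\|\theta_t\|_X\lesssim\varepsilon^2t^{-1-a}$. So $\theta$ has a real limit $\theta_\infty\in X$, with
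$$\|\theta(t)-\theta_\infty\|_X\lesssim\varepsilon^2t^{-a}. \tag{13}$$

Set $A=e^{-i\theta_\infty}f_\infty$. Then $|A|=|f_\infty|$, so $\|A\|_2+\|A\|_\infty\lesssim\varepsilon$. Expanding the exponential in the algebra $H^\sigma$ shows that $A\in H^\sigma$. Finally,
$$\big|Ue^{i\beta|A|^2\log t}-A\big|=\big|e^{-i\theta}f-e^{-i\theta_\infty}f_\infty\big|\le|f-f_\infty|+m|\theta-\theta_\infty| ,$$
so (12) and (13) give (4). The profile is unique, because (4) forces first $|A|=\lim|U(t)|$ and then $A=\lim U(t)e^{i\beta|A|^2\log t}$. $\square$

*Remark.* Theorem 3.5 of [NSV] also records the asymptotics (4) for the packet coefficient. That coefficient equals $\int U(t,\xi+\sqrt{2/t}\,z)\chi(z)\,dz$, where $\chi\in C_c^\infty$ and $\int\chi=1$. Its asymptotics follow from (4) and (10), because
$$\|U(\cdot+\ell)-U\|_\infty\le|\ell|^{1/2}\|U_\xi\|_2,\qquad\|U(\cdot+\ell)-U\|_2\le|\ell|\,\|U_\xi\|_2 .$$

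## 4. Proof of Theorem 2

**Step 1: the tail.** Write $N(z)=|z|^4z$. Duhamel's formula for (1) reads
$$\mathcal P(t,\zeta)=e^{i\zeta^2}\widehat{u_1}(\zeta)+i\int_1^te^{is\zeta^2}\big[W(\cdot+\gamma s)N(u(s))\big]^{\wedge}(\zeta)\,ds. \tag{14}$$
We have $u_1\in\Sigma\subset L^1\cap L^2$. By (3), the function in brackets is $O(\varepsilon^5s^{-5/2})$ in $L^1\cap L^2$. So $\mathcal P(t)$ converges in $L^2\cap C_0$.

Substitute (2), $\zeta=\zeta_0+r$ and $y=x-\gamma s$. The total phase is
$$s\zeta^2-\zeta y+\frac{y^2}{4s}=\frac{(x-2sr)^2}{4s}=sr^2-rx+\frac{x^2}{4s}.$$
With $q(s,x)=e^{ix^2/4s}\,U(s,-\gamma+x/s)$, Fubini's theorem therefore gives
$$[\mathcal P_+-\mathcal P(T)](\zeta_0+r)=i\int_{\mathbb R}W(x)e^{-irx}\int_T^\infty e^{isr^2}s^{-5/2}N(q(s,x))\,ds\,dx. \tag{15}$$

**Step 2: one pointwise bound.** By Cauchy–Schwarz,
$$|q(s,x)-A_0s^{-i\alpha}|\le m\,|e^{ix^2/4s}-1|+|x/s|^{1/2}\|U_\xi(s)\|_2+|U(s,-\gamma)-A_0s^{-i\alpha}| .$$
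By $|e^{i\phi}-1|\le2|\phi|^{1/4}$, (10) and (4), the right side is $O(\varepsilon\langle x\rangle^{1/2}s^{-1/4+\delta})$. Since $|q|,|A_0|\le m$, it follows that
$$s^{-5/2}N(q(s,x))=c_0s^{-5/2-i\alpha}+g(s,x),\qquad|g(s,x)|\lesssim\varepsilon^5\langle x\rangle^{1/2}s^{-11/4+\delta}. \tag{16}$$

**Step 3: rescaling.** Insert (16) in (15), and put $r=\eta/\sqrt T$ and $s=T\tau$. This gives
$$\mathcal E_T(\eta)=ic_0\big[\widehat W(\eta/\sqrt T)-M_0\big]F_\alpha(\eta)+i\int_{\mathbb R}W(x)e^{-i\eta x/\sqrt T}K_x(\eta^2)\,dx, \tag{17}$$
where
$$K_x(\lambda)=\int_1^\infty e^{i\lambda\tau}k_x(\tau)\,d\tau,\qquad k_x(\tau)=T^{5/2+i\alpha}g(T\tau,x).$$

Two integrations by parts give $F_\alpha(\eta)=ie^{i\eta^2}\eta^{-2}+O(\eta^{-4})$, with a uniform constant because $|\alpha|\le\delta$. As $F_\alpha$ is bounded, $|F_\alpha(\eta)|\lesssim\langle\eta\rangle^{-2}$. The moment condition on $W$ gives $|\widehat W(r)-M_0|\lesssim|r|^{1/2}$. So the first term of (17) is $O(\varepsilon^5T^{-1/4}\langle\eta\rangle^{-3/2})$, which obeys (5).

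For the second term, (16) gives
$$\|k_x\|_{L^1(1,\infty)}+\|k_x\|_{L^2(1,\infty)}\lesssim\varepsilon^5\langle x\rangle^{1/2}T^{-1/4+\delta}.$$
Clearly $|K_x|\le\|k_x\|_1$. Using this for $\lambda\le1$ and Plancherel's theorem for $\lambda\ge1$,
$$\int_{\mathbb R}|K_x(\eta^2)|^2\,d\eta=\int_0^\infty|K_x(\lambda)|^2\frac{d\lambda}{\sqrt\lambda}\le2\|k_x\|_1^2+2\pi\|k_x\|_2^2 .$$
Minkowski's inequality in $x$ and $\langle x\rangle^{1/2}W\in L^1$ now prove (5).

**Step 4: the shape of the limit.** Formula (6) is the classical series of the incomplete gamma function. We include its derivation. Since $1<\operatorname{Re}b<2$, two integrations by parts and Euler's integral give, for $z>0$,
$$\int_0^\infty\tau^{-1-b}\big(e^{-z\tau}-1+z\tau\big)\,d\tau=\frac{\Gamma(2-b)}{b(b-1)}\,z^b=\Gamma(-b)\,z^b .$$
Both sides are analytic in $\operatorname{Re}z>0$ and continuous in $\operatorname{Re}z\ge0$. So the identity holds at $z=-i\eta^2$, where the right side is $C_\alpha|\eta|^{3+2i\alpha}$. On the left, the integrals over $[1,\infty)$ and $[0,1]$ are respectively
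$$F_\alpha(\eta)-\frac1b-\frac{i\eta^2}{b-1}\qquad\text{and}\qquad\sum_{n\ge2}\frac{(i\eta^2)^n}{n!\,(n-b)} .$$
This proves (6).

The series in (6) is entire. The function $|\eta|^{3+2i\alpha}$, taken to be $0$ at $0$, is $C^2$. Its third derivative for $\eta\ne0$ is a nonzero multiple of $\operatorname{sgn}(\eta)|\eta|^{2i\alpha}$, which is bounded and has no limit at $0$. The regularity claims follow. $\square$

## 5. Two by-products

We keep the hypotheses of Theorem 2. Constants may now depend on all the fixed data.

The first result contains [NSV, Theorem 4.11], which assumes $p>4$ and Schwartz data.

**Proposition 4.** *Suppose $\langle x\rangle^{3+\nu}W\in L^1$ for some $\nu\in(0,\frac12]$, and $\widehat{u_1}\in C^3$. Then there is a polynomial $Q$ of degree at most $3$ such that*
$$\mathcal P_+(\zeta_0+r)=Q(r)+iM_0c_0C_\alpha|r|^{3+2i\alpha}+o(|r|^3)\qquad(r\to0).$$
*If $M_0A_0\ne0$, then $\mathcal P_+$ has no third-order Taylor expansion at $\zeta_0$.*

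*Proof.* By (16) and the trivial bound $|g|\lesssim s^{-5/2}$,
$$|g(s,x)|\lesssim s^{-5/2}\min\{1,\langle x\rangle^{1/2}s^{-3/16}\}\le\langle x\rangle^\nu s^{-5/2-3\nu/8}.$$
Since $|e^{i\phi}-1-i\phi|\le2|\phi|^{3/2+\nu/4}$, we obtain
$$\int_1^\infty e^{isr^2}g(s,x)\,ds=g_0(x)+r^2g_1(x)+O\big(\langle x\rangle^\nu|r|^{3+\nu/2}\big),$$
where $g_j(x)=\int_1^\infty(is)^jg(s,x)\,ds=O(\langle x\rangle^\nu)$. So (15) with $T=1$ gives
$$\mathcal P_+(\zeta_0+r)=e^{i(\zeta_0+r)^2}\widehat{u_1}(\zeta_0+r)+ic_0\widehat W(r)F_\alpha(r)+i\widehat{Wg_0}(r)+ir^2\widehat{Wg_1}(r)+O(|r|^{3+\nu/2}).$$
The four Fourier transforms are $C^3$, so (6) and Taylor's theorem give the expansion. The last claim holds because $|r|^{3+2i\alpha}/r^3$ is bounded and has no limit at $0$. $\square$

When $M_0=0$, the limit in Theorem 2 vanishes. Proposition 4.15 of [NSV] computes the next term under two extra hypotheses: $A\in W^{1,\infty}$, and a pointwise remainder $O(t^{-1-\nu})$ for $u$, with some $\nu>0$. Their Remark 4.16 notes that they do not establish this remainder bound for any class of solutions. Neither hypothesis is needed.

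**Proposition 5.** *Suppose $\langle x\rangle W\in L^1$ and $M_0=0$, and put $M_1=\int xW(x)\,dx$. For every solution in Theorem 1, locally uniformly in $\eta$,*
$$T^{2+i\alpha}\,[\mathcal P_+-\mathcal P(T)]\Big(\zeta_0+\frac\eta{\sqrt T}\Big)\longrightarrow M_1c_0\,\eta F_\alpha(\eta)\qquad(T\to\infty).$$

*Proof.* In (15), write $N(q(s,x))=N(q(s,0))+[N(q(s,x))-N(q(s,0))]$, and multiply by $T^{2+i\alpha}$. By (16) at $x=0$, the first part contributes
$$i\sqrt T\,\widehat W(\eta/\sqrt T)\,\big[c_0F_\alpha(\eta)+O(T^{-1/4+\delta})\big].$$
This has the stated limit, because $\widehat W\in C^1$, $\widehat W(0)=0$ and $\widehat W'(0)=-iM_1$.

The second part is at most $C\int|W(x)|J_T(x)\,dx$, where
$$J_T(x)=T^2\int_T^\infty s^{-5/2}\Big(|e^{ix^2/4s}-1|+\frac{|x|}s\|U_\xi(s)\|_\infty\Big)ds .$$
We use the Strichartz estimate [C, Theorem 2.3.3]: on any interval starting at $\tau_0$, a solution of $iw_\tau+w_{\xi\xi}=G$ satisfies
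$$\|w\|_{L^4_\tau L^\infty_\xi}\lesssim\|w(\tau_0)\|_2+\|G\|_{L^1_\tau L^2_\xi}.$$
Apply it to $w=U_\xi$ in the time variable $\tau=-1/s$, so that $G=s^2(VU)_\xi$. By (10), the definition of $E$, and $\|V(s)\|_\infty\lesssim s^{-1}$, we get for $S\ge1$
$$\Big(\int_S^{2S}\|U_\xi\|_\infty^4\,\frac{ds}{s^2}\Big)^{1/4}\lesssim\|U_\xi(S)\|_2+\int_S^{2S}\|(VU)_\xi\|_2\,ds\lesssim S^\delta .$$
Hölder's inequality gives $\int_S^{2S}\|U_\xi\|_\infty\,ds\lesssim S^{5/4+\delta}$. Sum over $S=2^kT$, $k\ge0$, and use $|e^{ix^2/4s}-1|\le\min\{|x|s^{-1/2},x^2s^{-1}\}$. The result is
$$J_T(x)\lesssim\min\{|x|,\,x^2T^{-1/2}\}+|x|\,T^{-1/4+\delta}.$$
By dominated convergence, $\int|W|J_T\,dx\to0$. $\square$
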